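\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\form}[2]{\langle #1,#2 \rangle}

\begin{document}

\title[Newton strata for inseparable polarizations]
{Irreducible components of Newton strata for inseparable polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions which occur among the irreducible components
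of a Newton stratum in the moduli spaces of abelian varieties with
polarizations of arbitrary degree. This answers a question of Oort.
For polarizations of $p$-power degree we also classify the irreducible
components of the $p$-rank strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $k$ be an algebraically closed field of characteristic $p>0$.
By $\cA_{g,d}$ we denote the moduli space over $k$ of $g$-dimensional
abelian varieties with a polarization of degree $d^2$.
This space is stratified by Newton polygons, and one would like to know
the irreducible components of the strata.

Write $(m,n)$ for a line segment of width $m+n$ and slope $m/(m+n)$.
A symmetric Newton polygon of width $2g$ has the form
\[
\xi = \sum_{i=1}^t \bigl( (m_i,n_i)+(n_i,m_i) \bigr) + s\,(1,1),
\]
where $0 \leq m_i < n_i$ are coprime and the fractions $m_i/n_i$ are
weakly increasing.
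We regard $\xi$ as a convex function on $[0,2g]$ with $\xi(0)=0$.
Its {\it $p$-rank} is the number of $i$ with $m_i=0$, and it is
{\it supersingular} if $t=0$.
Let
\[
\cA(\xi,d) \subset \cA_{g,d}
\]
be the locally closed set of points with Newton polygon $\xi$.

For $d=1$ every irreducible component of $\cA(\xi,d)$ has dimension
\[
\sdim(\xi) = \left| \{ (x,y) \in \Z^2 \mid 0 < x \leq g,\;
\xi(x) \leq y < x \} \right|.
\]
This is due to Li and Oort \cite{LO} in the supersingular case, where
$\sdim(\xi) = \lfloor g^2/4 \rfloor$, and to Oort \cite{O1} in general.
If $p$ divides $d$, then larger components appear.
An example with $g=3$ is given in \cite{KO}, and by \cite{LO} the
supersingular locus has components of dimension $g(g-1)/2$ for suitable $d$.
Oort \cite{O3} raised the question which dimensions are possible for a
given $\xi$, and he answered it in part by finding the largest one.
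We give the complete answer.
For the supersingular locus it reads as follows:

\begin{Thm}\label{super}
An integer $e$ is the dimension of an irreducible component of the
supersingular locus of $\cA_{g,d}$ for some $d$ if and only if
\[
\lfloor g^2/4 \rfloor \leq e \leq g(g-1)/2.
\]
\end{Thm}

For arbitrary $\xi$ define
\[
\mdim(\xi) = \frac{g(g-1)}{2} + \sum_{i=1}^t (1-m_i).
\]
Recall that the {\it $a$-number} of an abelian variety $A$ is
$\dim_k \operatorname{Hom}(\alpha_p,A)$.
The next theorem is our main result. It holds for every prime $p$.

\begin{Thm}\label{main}
For a symmetric Newton polygon $\xi$ and an integer $e$ the following are
equivalent:
\begin{itemize}
\item[(1)] For some $d$, the stratum $\cA(\xi,d)$ has an irreducible
component of dimension $e$;
\item[(2)] $\sdim(\xi) \leq e \leq \mdim(\xi)$.
\end{itemize}
If {\rm (2)} holds, then such a component exists with $d=p^\ell$ for some
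$\ell \leq g^3$, and with generic $a$-number at most $2$.
\end{Thm}

The upper bound in (2) is the one of \cite{O3}, and the lower bound is a
standard consequence of the purity theorem \cite{dJO}.
The new statement is that there are no gaps.

For $d=1$ the points with $a$-number at most $1$ are dense in each stratum
\cite{O1}, so the dimension can be computed there.
This approach cannot give Theorem \ref{super}:

\begin{Prop}\label{cyclicsuper}
Let $Y$ be an irreducible component of the supersingular locus of
$\cA_{g,d}$ with generic $a$-number $1$. Then
\[
\dim Y = g(g-1)/2 - \lfloor b^2/4 \rfloor
\]
for some integer $b \geq 1$.
\end{Prop}

We obtain the missing components without parametrizing them.
Instead we bound the change of the local dimension under suitable
isogenies of degree $p$.

Next, we classify the components of dimension $\mdim(\xi)$.
Let $(m'_j,n'_j)$, $1 \leq j \leq 2t+s$, be the list of all summands of
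$\xi$, ordered by increasing slope, and set
\[
\iota(\xi) = \sum_j \frac{(m'_j-1)(n'_j-1)}{2} + \sum_{j<l} m'_j n'_l.
\]
For $\ell \geq 0$ let $\cT(\xi,\ell)$ be the set of tuples of integers
$(r_1,\ldots,r_t;j_1,\ldots,j_s)$ with the following properties:
\begin{itemize}
\item $r_i \geq -m_i$ for all $i$, and $r_i \geq r_{i+1}$ whenever
$(m_i,n_i) = (m_{i+1},n_{i+1})$;
\item $j_1 \geq \cdots \geq j_s \geq -1$, and each odd value occurs an even
number of times among the $j_i$;
\item $\iota(\xi) + \sum_i r_i + \frac12 \sum_i j_i = \ell$.
\end{itemize}

\begin{Thm}\label{maximal}
The irreducible components of $\cA(\xi,p^\ell)$ of dimension $\mdim(\xi)$
are parametrized
\begin{itemize}
\item[(1)] by $\cT(\xi,\ell)$, if $\xi$ is not supersingular;
\item[(2)] by the isomorphism classes of polarized superspecial abelian
varieties $(B,\mu)$ of dimension $g$ such that
$\deg(\mu) = p^{2\ell-g(g-3)}$ and the kernel of $\mu$ contains the
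Frobenius kernel of $B$, if $\xi$ is supersingular.
\end{itemize}
In both cases such components exist if and only if
\[
\ell \geq \ell(\xi) := \iota(\xi) - \sum_{i=1}^t m_i - \lfloor s/2 \rfloor.
\]
\end{Thm}

For $0 \leq f \leq g$ let $\cV(f,d) \subset \cA_{g,d}$ be the closed set of
points of $p$-rank at most $f$.
Norman and Oort \cite{NO} proved that it has pure dimension $g(g-1)/2+f$.
Its irreducible components are known for $f=g$ by \cite{dJ}, and for $d=1$
by \cite{LO} and \cite{CO}.
Theorem \ref{maximal} yields a common generalization:

\begin{Cor}\label{prank}
The irreducible components of $\cV(f,p^\ell)$ are exactly the closures of
the components listed in Theorem \ref{maximal}, where $\xi$ runs through
the polygons of $p$-rank $f$ with $m_i \leq 1$ for all $i$.
\end{Cor}

Here is an outline of the paper.
Section \ref{lattices} translates the problem into one on lattices, using
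results of Viehmann and Oort.
The two bounds in Theorem \ref{main} are derived in Section \ref{bounds}.
Section \ref{neighbours} contains the dimension estimates for isogenies of
degree $p$, and Section \ref{nogaps} deduces Theorems \ref{super} and
\ref{main} from them.
In Section \ref{classification} we prove Theorem \ref{maximal} and
Corollary \ref{prank}, and in Section \ref{supercase} we prove
Proposition \ref{cyclicsuper}.
We close with examples in Section \ref{examples}.


\section{Varieties of Dieudonn\'e lattices}\label{lattices}

Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$.
We use covariant Dieudonn\'e theory.
The rational Dieudonn\'e module of a point of $\cA(\xi,d)$ is a
$2g$-dimensional vector space $N$ over $W[1/p]$.
It has a $\sigma$-linear operator $F$, a $\sigma^{-1}$-linear operator $V$,
and a non-degenerate alternating form, such that
\[
FV=VF=p, \qquad \form{Fx}{y} = \form{x}{Vy}^\sigma, \qquad
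\form{x}{Fy} = \form{Vx}{y}^\sigma.
\]
By an {\it isometry} we mean an isomorphism which respects $F$, $V$ and the
form.
Up to isometry $N$ depends only on $\xi$, see \cite[Proposition 3.12]{O2}.
We fix $\xi$ and $N$, and we write $\iota = \iota(\xi)$.

A {\it lattice} is always a $W$-lattice in $N$ which is stable under $F$
and $V$.
For lattices $\Lambda$ and $\Lambda'$ set
\begin{align*}
[\Lambda':\Lambda] &= \len \Lambda'/(\Lambda \cap \Lambda') -
\len \Lambda/(\Lambda \cap \Lambda'),\\
\Lambda^\vee &= \{ x \in N \mid \form{x}{\Lambda} \subset W \},\\
a(\Lambda) &= \dim_k \Lambda/(F\Lambda+V\Lambda).
\end{align*}
The subspaces $F\Lambda/p\Lambda$ and $V\Lambda/p\Lambda$ of
$\Lambda/p\Lambda$ have dimension $g$. Hence we also have
\[
a(\Lambda) = \dim_k (F^{-1}\Lambda \cap V^{-1}\Lambda)/\Lambda.
\]
We call $\Lambda$ {\it integral} if $\Lambda \subset \Lambda^\vee$, and
then the integer $\frac12 [\Lambda^\vee:\Lambda]$ is its {\it level}.
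Every sublattice of an integral lattice is integral.
We call $\Lambda$ {\it cyclic} if $a(\Lambda) \leq 1$.

Let $D$ be the Dieudonn\'e ring, which is generated by $W$, $F$ and $V$.
If $\xi$ has $p$-rank $0$, then $F$ and $V$ are topologically nilpotent.
In this case $a(\Lambda)$ is the minimal number of generators of the
$D$-module $\Lambda$, so a cyclic lattice has the form $Dv$.

The lattices are the $k$-points of a reduced scheme $\cX$, which is locally
of finite type over $k$ and has projective irreducible components
\cite[Theorem 2.16 and Proposition 2.32]{RZ}.
The integral lattices form a closed subset
\[
\cM = \coprod_{\ell \geq 0} \cM_\ell \subset \cX,
\]
where $\cM_\ell$ consists of those of level $\ell$ and is open and closed
in $\cM$.
The function $a$ is upper semicontinuous.
For an irreducible subset $Z \subset \cX$ let $a(Z)$ be its generic value.
We write $\dim_z$ for the largest dimension of an irreducible component
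through a point $z$.

Only the underlying topological spaces matter to us, so we pass to
perfections whenever we work with families.
For a perfect $k$-algebra $R$, the $R$-points of $\cX$ are the finitely
generated projective $W(R)$-submodules $\cL \subset W(R) \otimes_W N$
which are stable under $F$ and $V$ and satisfy
$\cL[1/p] = W(R) \otimes_W N$, see \cite[Section 3.2]{Z}.
If $p\cL' \subset \cL \subset \cL'$ for two such families, then $\cL'/\cL$
is a projective $R$-module, since it is finitely presented and its fibre
dimension is locally constant.

Let $N = N' \oplus N''$ be the orthogonal decomposition in which $N'$
collects the slopes $0$ and $1$.
Every lattice splits accordingly, and we get
\begin{equation}\label{split}
\cX(N) = \cX(N') \times \cX(N''), \qquad \cM(N) = \cM(N') \times \cM(N'').
\end{equation}
The space $\cX(N')$ is discrete, its points have $a$-number $0$, and it
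contains a self-dual lattice.
This allows us to reduce to $p$-rank $0$.

For coprime $m,n \geq 0$ let $H_{m,n}$ be the Dieudonn\'e module generated
by elements $e_0,e_1,\ldots$ with
\[
Fe_i = e_{i+m}, \qquad Ve_i = e_{i+n}, \qquad pe_i = e_{i+m+n}.
\]
It has an endomorphism $\varpi$ with $\varpi e_i = e_{i+1}$.
A lattice is {\it minimal} if as a $D$-module it is a direct sum of modules
$H_{m,n}$.
If $L$ is minimal, then so are $VL$ and $V^{-1}L$.
The next theorem is contained in \cite[Theorem B and Section 4]{V}.

\begin{Thm}[Viehmann]\label{viehmann}
Each cyclic lattice is contained in a smallest minimal lattice, called its
{\rm hull}.
For a minimal lattice $L$ let $\cX_L$ be the set of cyclic lattices with
hull $L$. Then the following hold:
\begin{itemize}
\item[(1)] The sets $\cX_L$ are open and irreducible of dimension $\iota$,
and their closures are the irreducible components of $\cX$;
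\item[(2)] $[L:\Lambda] = \iota$ for all $\Lambda \in \cX_L$;
\item[(3)] If $\xi$ has $p$-rank $0$, then
$\{ v \in L \mid Dv \in \cX_L \}$ is the preimage of a dense open subset of
$L/pL$.
\end{itemize}
\end{Thm}

Now let $x \in \cA(\xi,d)$, and identify its rational Dieudonn\'e module
with $N$ by an isometry.
The Dieudonn\'e module of $x$ becomes an integral lattice $\Lambda_x$ of
level $v_p(d)$, and $a(\Lambda_x)$ is the $a$-number of $x$.
Each $\Lambda \in \cM$ determines a polarized abelian variety
$u_x(\Lambda)$ with Dieudonn\'e module $\Lambda$.
It is related to $x$ by a quasi-isogeny which respects the polarizations
and is an isomorphism away from $p$.
The map $u_x$ is finite on each irreducible component of $\cM$, and the
images of the components through $\Lambda_x$ form the {\it isogeny leaf} of
$x$.

The points of $\cA(\xi,d)$ whose Dieudonn\'e modules lie in a given
isometry class form a closed subset.
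Its irreducible components are called {\it central leaves}.
By \cite[Theorem 3.13]{O2} and \cite{O3} they all have dimension
\[
c(\xi) = \sum_{i=1}^g \bigl( i - 2\xi(i) \bigr).
\]
We use Oort's almost product structure \cite[Theorems 3.13, 4.2 and 5.3]{O2},
which holds for all $d$, in the following form.

\begin{Thm}[Oort]\label{oort}
Let $Y$ be an irreducible component of $\cA(\xi,d)$, and let $x \in Y$.
There is an irreducible component $Z$ of $\cM$ through $\Lambda_x$ such that
$Y$ is the union of the central leaves which meet $u_x(Z)$, and
\[
\dim Y = c(\xi) + \dim Z.
\]
\end{Thm}

In this situation we say that $Y$ {\it belongs to} $Z$.
The generic $a$-number of $Y$ is then $a(Z)$.

\begin{Cor}\label{transfer}
For each irreducible component $Z$ of $\cM_\ell$ there is an irreducible
component of $\cA(\xi,p^\ell)$ which belongs to $Z$.
The set $\cM_0$ contains a cyclic lattice, and it has pure dimension
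\[
e_0 := \sdim(\xi) - c(\xi).
\]
\end{Cor}

\begin{proof}
By \cite{O1} the stratum $\cA(\xi,1)$ is non-empty of pure dimension
$\sdim(\xi)$, and its generic points have $a$-number at most $1$.
Choose $x_0 \in \cA(\xi,1)$, and choose $\Lambda \in Z$ on no other
component of $\cM$.
Theorem \ref{oort}, applied to $x = u_{x_0}(\Lambda)$ with
$\Lambda_x = \Lambda$, gives the first statement.
The second one follows from the case $\ell=0$.
\end{proof}


\section{Bounds for the dimension}\label{bounds}

\begin{Lem}\label{sum}
We have $c(\xi) + \iota(\xi) = \mdim(\xi)$.
\end{Lem}

\begin{proof}
If $t=0$, then $c(\xi)=0$ and $\iota(\xi) = g(g-1)/2$.
Otherwise set $(m,n) = (m_1,n_1)$, $h=m+n$ and $g'=g-h$, and let $\xi'$
arise from $\xi$ by deleting $(m,n)+(n,m)$. Then
\begin{align*}
c(\xi)-c(\xi') &= (n-m)\left( \frac{h+1}{2} + g' \right),\\
\iota(\xi)-\iota(\xi') &= (m-1)(n-1) + m^2 + 2mg'.
\end{align*}
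The sum of the right hand sides is
\[
hg' + \frac{h(h-1)}{2} + 1-m = \mdim(\xi)-\mdim(\xi'),
\]
and we conclude by induction on $t$.
\end{proof}

\begin{Prop}\label{twobounds}
Each irreducible component $Y$ of $\cA(\xi,d)$ satisfies
\[
\sdim(\xi) \leq \dim Y \leq \mdim(\xi).
\]
\end{Prop}

\begin{proof}
The upper bound follows from Theorems \ref{viehmann} and \ref{oort} and
Lemma \ref{sum}.

For the lower bound, suppose first that a symmetric polygon $\xi''$ lies on
or above a symmetric polygon $\xi' \neq \xi''$.
Then some break point $(x,y)$ of $\xi'$ with $0 < x \leq g$ lies strictly
below $\xi''$. Hence $\sdim(\xi'') < \sdim(\xi')$.

Add a level structure prime to $p$, so that there is a universal family.
Consider the closed irreducible sets $Y' \supset Y$ in $\cA_{g,d}$ whose
generic Newton polygon $\xi'$ satisfies $\dim Y' \geq \sdim(\xi')$.
Such sets exist, because $\cA_{g,d}$ has pure dimension $g(g+1)/2$ by
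\cite{NO}.
Choose one of smallest dimension.
By \cite[Theorem 4.1]{dJO} the locus in $Y'$ where the Newton polygon
differs from $\xi'$ is empty or of pure codimension $1$.
If $\xi' \neq \xi$, then $Y$ lies in an irreducible component of this
locus, and by the previous paragraph this contradicts the choice of $Y'$.
Thus $\xi'=\xi$, and $Y$ is dense in $Y'$.
\end{proof}


\section{Neighbouring lattices}\label{neighbours}

In this section we assume that $\xi$ has $p$-rank $0$.
Consider the closed subset
\[
\cH = \{ (\Lambda,\Lambda') \in \cX \times \cX \mid
\Lambda \subset \Lambda',\; [\Lambda':\Lambda]=1 \}
\]
with its projections $\pi_1(\Lambda,\Lambda') = \Lambda$ and
$\pi_2(\Lambda,\Lambda') = \Lambda'$.
Neighbouring lattices are used in \cite[Section 3]{V} to connect points of
$\cX$.
Counting dimensions along both projections of such a correspondence is a
familiar method for punctual Hilbert and Quot schemes, see \cite{EL}.

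For $(\Lambda,\Lambda') \in \cH$ the operators $F$ and $V$ are nilpotent on
the line $\Lambda'/\Lambda$, so they vanish there.
Thus $\pi_1^{-1}(\Lambda)$ is the set of lines in
$(F^{-1}\Lambda \cap V^{-1}\Lambda)/\Lambda$, and $\pi_2^{-1}(\Lambda)$ is
the set of hyperplanes in $\Lambda/(F\Lambda+V\Lambda)$.
Both are projective spaces of dimension $a(\Lambda)-1$.

\begin{Lem}\label{preimage}
Let $Z \subset \cX$ be closed and irreducible, let $i \in \{1,2\}$, and let
$z \in \pi_i^{-1}(Z)$. Then the following hold:
\begin{itemize}
\item[(1)] $\dim_z \pi_i^{-1}(Z) \geq \dim Z$;
\item[(2)] If $a(\pi_i(z)) = a(Z)$, then
$\dim_z \pi_i^{-1}(Z) = \dim Z + a(Z)-1$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\cL$ be the universal lattice over $Z$.
Set $\cE = V^{-1}\cL/\cL$ if $i=1$, and $\cE = \cL/V\cL$ if $i=2$.
This is a vector bundle of rank $g$, and $F$ induces a $\sigma$-linear
operator on it which is nilpotent on each fibre.
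Let $P \to Z$ be the bundle of lines in $\cE$ if $i=1$, and the bundle of
hyperplanes in $\cE$ if $i=2$.
It is irreducible of dimension $\dim Z + g-1$.
Let $\cK \subset \cE_P$ be the tautological subbundle.

For $i=1$ the set $\pi_i^{-1}(Z) \subset P$ consists of the lines killed by
$F$, and for $i=2$ it consists of the hyperplanes containing the image of
$F$.
Since $F$ is nilpotent, in both cases this just says that the subspace is
$F$-stable.
Therefore $\pi_i^{-1}(Z)$ is the zero set of the map
\[
\sigma^*\cK \longrightarrow \cE_P/\cK
\]
induced by $F$.
This map is a section of a bundle of rank $g-1$, so (1) follows from
Krull's principal ideal theorem.

In (2) the function $a$ is constant on a neighbourhood of $\pi_i(z)$ in $Z$.
There $F$ has constant rank on $\cE$, and $\pi_i^{-1}(Z)$ is a projective
bundle with fibres of dimension $a(Z)-1$.
\end{proof}

We have $\pi_2^{-1}(\cM) \subset \pi_1^{-1}(\cM)$.
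Near a point $(\Lambda,\Lambda')$ the smaller set is defined in the larger
one by $a(\Lambda)$ equations.
The key observation is that one of these equations is often redundant,
because the form is alternating.
For $z = (\Lambda,\Lambda') \in \cH$ define
\[
\varepsilon(z) = \dim_k \Lambda/(F\Lambda' + V\Lambda).
\]
Thus $a(\Lambda)-1 \leq \varepsilon(z) \leq a(\Lambda)$.

\begin{Lem}\label{equations}
Let $z \in \pi_2^{-1}(\cM)$.
In a neighbourhood of $z$ in $\pi_1^{-1}(\cM)$, the subset
$\pi_2^{-1}(\cM)$ is the zero set of $\varepsilon(z)$ functions.
\end{Lem}

\begin{proof}
Set $\varepsilon = \varepsilon(z)$.
Let $\operatorname{Spec} R$ be an affine neighbourhood of $z$ in the
perfection of $\pi_1^{-1}(\cM)$, and let $\cL \subset \cL'$ be the
universal pair.
After shrinking we have $\cL' = \cL + W(R)w$ for some $w$, and $Fw$, $Vw$
and $pw$ lie in $\cL$.
By Nakayama's lemma we can also assume that the $R$-module
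\[
Q = \cL/(F\cL+V\cL)
\]
is generated by $Fw$ and $\varepsilon$ further elements
$y_1,\ldots,y_\varepsilon$.

Since $\cL$ is integral, there is a $W(R)$-linear map
\[
\beta: \cL \longrightarrow R, \qquad \beta(y) = \form{pw}{y} \bmod p.
\]
For $y \in \cL$ the elements $\form{w}{Fy} = \form{Vw}{y}^\sigma$ and
$\form{w}{Vy}^\sigma = \form{Fw}{y}$ lie in $W(R)$.
Hence $\beta$ factors through $Q$.
As $\form{w}{w}=0$, the lattice $\cL'$ is integral exactly at the points
where $\beta$ vanishes.

Set $t = \beta(Fw)$. Then $t(z)=0$.
From
\[
\form{w}{Fw} = \form{Vw}{w}^\sigma = -\form{w}{Vw}^\sigma
\]
we get $t = -\beta(Vw)^p$.
In $Q$ we can write $Vw = \alpha Fw + \sum_i \alpha_i y_i$ with
$\alpha,\alpha_i \in R$.
On the common zero set of $\beta(y_1),\ldots,\beta(y_\varepsilon)$ we
therefore have $t = -\alpha^p t^p$, that is
\[
t\,(1+\alpha^p t^{p-1}) = 0.
\]
The second factor takes the value $1$ at $z$.
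Thus near $z$ the vanishing of the $\beta(y_i)$ implies $t=0$, and hence
$\beta=0$.
\end{proof}

\begin{Prop}\label{step}
Let $z = (\Lambda,\Lambda') \in \cH$ such that $\Lambda'$ is integral,
$a(\Lambda') \leq 2$ and $\varepsilon(z) \leq 1$.
Let $Z$ be an irreducible component of $\cM$ through $\Lambda$.
Then $a(Z) \leq 2$ and
\[
\dim_{\Lambda'} \cM \geq
\begin{cases}
\dim Z - 2 & \text{if $a(Z)=1$},\\
\dim Z - 1 & \text{if $a(Z)=2$}.
\end{cases}
\]
\end{Prop}

\begin{proof}
We have $a(Z) \leq a(\Lambda) \leq \varepsilon(z)+1 \leq 2$.
Lemma \ref{preimage} gives
\[
\dim_z \pi_1^{-1}(Z) \geq \dim Z + a(Z)-1,
\]
where we use part (1) if $a(Z)=1$ and part (2) if $a(Z)=2$.
By Lemma \ref{equations} there is a closed irreducible set
$C \subset \pi_1^{-1}(Z) \cap \pi_2^{-1}(\cM)$ through $z$ with
\[
\dim C \geq \dim Z + a(Z)-2.
\]
The fibre of $\pi_2$ over $\Lambda'$ has dimension $a(\Lambda')-1 \leq 1$.
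So the closure of $\pi_2(C)$ is an irreducible subset of $\cM$ through
$\Lambda'$ of dimension at least $\dim C-1$.
\end{proof}

For $a(Z)=1$ this estimate allows a jump by $2$.
The next proposition supplies the value which might be skipped.

\begin{Prop}\label{cyclicstep}
Let $Z$ be an irreducible component of $\cM_\ell$ with $a(Z)=1$ and
$\ell \geq 1$.
Then $\cM_{\ell-1}$ has an irreducible component $Z'$ for which one of the
following holds:
\begin{itemize}
\item[(1)] $\dim Z' = \dim Z-1$ and $a(Z') \leq 2$;
\item[(2)] $\dim Z' = \dim Z$ and $a(Z')=1$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $U$ be the set of cyclic lattices in $Z$ which lie on no other
component of $\cM$. It is non-empty and open in $\cM$.
For $\Lambda \in U$ there is exactly one $\Lambda'$ with
$(\Lambda,\Lambda') \in \cH$.
We claim that $\Lambda'$ is integral.
The commuting operators $F$ and $V$ are nilpotent on the non-zero module
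$\Lambda^\vee/\Lambda$.
So there is some $w \in \Lambda^\vee \setminus \Lambda$ with
$Fw,Vw \in \Lambda$.
Then $\Lambda' = \Lambda + Ww$, and this lattice is integral since
$\form{w}{w}=0$.
It is generated over $D$ by two elements, so $a(\Lambda') \leq 2$.

Fix such a pair $z = (\Lambda,\Lambda')$.
By Lemma \ref{preimage},(2) we have
\[
\dim_z \pi_1^{-1}(\cM) = \dim_z \pi_1^{-1}(U) = \dim Z.
\]
The map $\pi_2$ sends $\pi_1^{-1}(U)$ into $\cM_{\ell-1}$, and its fibre
through $z$ has dimension at most $1$.
Hence there is an irreducible component $Z'$ of $\cM_{\ell-1}$ through
$\Lambda'$ with $\dim Z' \geq \dim Z-1$, and $a(Z') \leq 2$.

On the other hand, $\pi_2^{-1}(Z')$ is contained in $\pi_1^{-1}(\cM)$.
Therefore
\[
\dim_z \pi_2^{-1}(Z') \leq \dim Z.
\]
Now Lemma \ref{preimage},(1) shows $\dim Z' \leq \dim Z$.
If $a(Z')=2$, then $a(\Lambda') = a(Z')$, and Lemma \ref{preimage},(2)
shows $\dim Z'+1 \leq \dim Z$.
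\end{proof}

\begin{Cor}\label{onebelow}
Let $Z$ be an irreducible component of $\cM_\ell$ with $a(Z)=1$ and
$\dim Z > e_0$.
Then for some $\ell' < \ell$ there is an irreducible component $Z'$ of
$\cM_{\ell'}$ with $\dim Z' = \dim Z-1$ and $a(Z') \leq 2$.
\end{Cor}

\begin{proof}
We have $\ell \geq 1$ by Corollary \ref{transfer}.
Apply Proposition \ref{cyclicstep}, and in its second case use induction on
$\ell$.
\end{proof}


\section{All intermediate dimensions occur}\label{nogaps}

\begin{Lem}\label{chain}
Assume that $\xi$ has $p$-rank $0$.
There is a chain of lattices
$\Lambda_0 \supset \Lambda_1 \supset \Lambda_2 \supset \cdots$
such that the following hold:
\begin{itemize}
\item[(1)] $\Lambda_\ell \in \cM_\ell$ and $a(\Lambda_\ell) \leq 2$ for all
$\ell$;
\item[(2)] $(\Lambda_{\ell+1},\Lambda_\ell) \in \cH$ and
$\varepsilon(\Lambda_{\ell+1},\Lambda_\ell) \leq 1$ for all $\ell$;
\item[(3)] $\dim_{\Lambda_\ell} \cM = \iota$ for $\ell = 2\iota g$.
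\end{itemize}
\end{Lem}

\begin{proof}
By Corollary \ref{transfer} there is a cyclic lattice $H = Dv$ in $\cM_0$.
The vectors $v,Fv,\ldots,F^{g-1}v$ form a basis of $H/VH$, and
$F^gH \subset VH$.
For $q \geq 0$ and $0 \leq i \leq g$ define
\[
\Lambda_{qg+i} = V^q(VH+F^iH) = D\,V^{q+1}v + D\,V^qF^iv.
\]
The pairs $(q,g)$ and $(q+1,0)$ both give $V^{q+1}H$, so this is well
defined.
Each lattice has colength $1$ in its predecessor, and (1) follows.
Let $\ell = qg+i$ with $i<g$.
Then $\Lambda_{\ell+1}$ is generated over $D$ by $V^{q+1}v$ and
$V^qF^{i+1}v$, and the second vector lies in $F\Lambda_\ell$.
This proves (2).

Let $L$ be the hull of $H$.
By Theorem \ref{viehmann},(2) we have $p^\iota L \subset H$, and so
$p^{2\iota}\form{L}{L} \subset W$.
Since $\form{Vx}{Vy}^\sigma = p\form{x}{y}$, the minimal lattice
$L' = V^{2\iota}L$ is integral.
Hence $\cX_{L'} \subset \cM$.
The cyclic lattice $\Lambda_{2\iota g} = V^{2\iota}H$ has hull $L'$, so (3)
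follows from Theorem \ref{viehmann},(1).
\end{proof}

\begin{Prop}\label{alldimensions}
For each integer $e$ with $e_0 \leq e \leq \iota$ there is some
$\ell \leq g^3$ and an irreducible component $Z$ of $\cM_\ell$ with
$\dim Z = e$ and $a(Z) \leq 2$.
\end{Prop}

\begin{proof}
If $\xi$ has $p$-rank $g$, then $\cM$ is discrete and there is nothing to
prove.
Note that $e_0 = \dim \cM_0$ and $\iota = \dim \cX$.
So by \eqref{split} we can assume that $\xi$ has $p$-rank $0$.
Then $\iota \leq g(g-1)/2$ by Lemma \ref{sum}, and thus $2\iota g \leq g^3$.

Take the chain of Lemma \ref{chain}, and set
\[
\delta_\ell = \dim_{\Lambda_\ell} \cM.
\]
We have $\delta_0 = e_0$ and $\delta_{2\iota g} = \iota$.
If $e = \delta_\ell$ for some $\ell \leq 2\iota g$, then a component of
largest dimension through $\Lambda_\ell$ has the required properties.

Otherwise there is some $\ell < 2\iota g$ with
\[
\delta_\ell \leq e-1 \quad\text{and}\quad \delta_{\ell+1} \geq e+1.
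\]
Let $Z$ be an irreducible component through $\Lambda_{\ell+1}$ of dimension
$\delta_{\ell+1}$.
Proposition \ref{step} applies to the pair $(\Lambda_{\ell+1},\Lambda_\ell)$.
It forces $a(Z)=1$ and $\dim Z = e+1$.
Since $e+1 > e_0$, Corollary \ref{onebelow} provides a component $Z'$ of
level at most $\ell$ with $\dim Z' = e$ and $a(Z') \leq 2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{super} and \ref{main}]
In Theorem \ref{main}, statement (1) implies (2) by
Proposition \ref{twobounds}.
Conversely, let $\sdim(\xi) \leq e \leq \mdim(\xi)$.
By Lemma \ref{sum} this means
\[
e_0 \leq e-c(\xi) \leq \iota.
\]
Proposition \ref{alldimensions} gives a component $Z$ of some $\cM_\ell$
with $\ell \leq g^3$, $a(Z) \leq 2$ and $\dim Z = e-c(\xi)$.
By Corollary \ref{transfer} some irreducible component of $\cA(\xi,p^\ell)$
belongs to $Z$.
It has dimension $e$ and generic $a$-number at most $2$.
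Theorem \ref{super} is the case $t=0$.
\end{proof}


\section{Classification of the components of maximal
dimension}\label{classification}

By Theorem \ref{viehmann} the irreducible components of $\cM$ of dimension
$\iota$ are the closures of those $\cX_L$ which lie in $\cM$.

\begin{Lem}\label{criterion}
For a minimal lattice $L$ we have $\cX_L \subset \cM$ if and only if
$FL \subset L^\vee$.
In this case the lattices in $\cX_L$ have level
$\iota + \frac12 [L^\vee:L]$.
\end{Lem}

\begin{proof}
The formula for the level follows from Theorem \ref{viehmann},(2).
If $\xi$ has $p$-rank $g$, then $\cX_L = \{L\}$.
The parts of $L$ of slopes $0$ and $1$ are isotropic, and $F$ is bijective
on the first one. So $FL \subset L^\vee$ is equivalent to
$L \subset L^\vee$.
By \eqref{split} it remains to treat the case of $p$-rank $0$.

A lattice $Dv$ is spanned over $W$ by the vectors $F^iv$ and $V^iv$ with
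$i \geq 0$.
The adjointness of $F$ and $V$ therefore shows:
\begin{equation}\label{cyclicintegral}
Dv \text{ is integral} \iff \form{v}{F^iv} \in W \text{ for all } i \geq 1.
\end{equation}
Thus $FL \subset L^\vee$ implies $\cX_L \subset \cM$.

Conversely, assume $\cX_L \subset \cM$.
For large $m$ the condition $\form{v}{Fv} \in W$ defines a closed subset of
the affine space $L/p^mL$.
This subset is dense by Theorem \ref{viehmann},(3), so the condition holds
for all $v \in L$.
For $u,v \in L$ and $\gamma \in W$ we apply it to $\gamma u+v$ and get
\[
\gamma \form{u}{Fv} + \gamma^\sigma \form{v}{Fu} \in W.
\]
Comparing with the case $\gamma=1$ gives
$(\gamma-\gamma^\sigma)\form{u}{Fv} \in W$.
We can choose $\gamma$ such that $\gamma-\gamma^\sigma$ is a unit, and
$FL \subset L^\vee$ follows.
\end{proof}

\begin{Lem}\label{types}
The isometry classes of minimal lattices $L$ with $\cX_L \subset \cM_\ell$
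are parametrized by $\cT(\xi,\ell)$.
This set is non-empty if and only if $\ell \geq \ell(\xi)$.
\end{Lem}

\begin{proof}
We apply \cite[Proposition 3.7]{O2}, which extends
\cite[Proposition 6.1]{LO}, to an integral multiple of $L$.
It shows that a minimal lattice $L$ is an orthogonal sum of pieces $U$ of
the following kinds:
\begin{itemize}
\item[(i)] $U = H_{m_i,n_i} \oplus H_{n_i,m_i}$ and
$U^\vee = \varpi^{-r_i}U$ with $r_i \in \Z$;
\item[(ii)] $U = H_{1,1}$ and $U^\vee = F^{-j}U$ with $j$ even;
\item[(iii)] $U = H_{1,1} \oplus H_{1,1}$ and $U^\vee = F^{-j}U$ with $j$
odd.
\end{itemize}
For each value of the exponent there is one such piece up to isometry.
We record $r_i$ for a piece of kind (i), we record $j$ once for a piece of
kind (ii), and twice for a piece of kind (iii).
These numbers are the elementary divisors of $L$ relative to $L^\vee$ in
the isoclinic parts of $N$.
So after ordering them we obtain a complete invariant
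$(r_1,\ldots,r_t;j_1,\ldots,j_s)$ of the isometry class.
Every orthogonal sum of pieces with Newton polygon $\xi$ occurs in $N$,
because $N$ is determined by $\xi$.

In case (i) we have
$FU = \varpi^{m_i}H_{m_i,n_i} \oplus \varpi^{n_i}H_{n_i,m_i}$.
Thus $FL \subset L^\vee$ means that $r_i \geq -m_i$ and $j_i \geq -1$ for
all $i$.
Moreover,
\[
[L^\vee:L] = 2\sum_i r_i + \sum_i j_i.
\]
The first statement now follows from Lemma \ref{criterion}.

The smallest possible value of $\sum_i r_i + \frac12 \sum_i j_i$ is
$-\sum_i m_i - \lfloor s/2 \rfloor$, and all larger integers occur.
Indeed, start with the minimizing tuple. If $t \geq 1$, we increase $r_1$.
If $t=0$ and $s$ is odd, we increase $j_1=0$ in steps of $2$.
If $t=0$ and $s$ is even, we replace $(j_1,j_2) = (-1,-1)$ by $(2r,0)$ with
$r \geq 0$.
\end{proof}

The following is a special case of the irreducibility theorem for leaves in
\cite{CO}, which allows polarizations of any degree.

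\begin{Thm}[Chai-Oort]\label{chaioort}
If $\xi$ is not supersingular, then any two points of $\cA(\xi,p^\ell)$
with isometric Dieudonn\'e modules lie on the same central leaf.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{maximal}]
By Lemma \ref{sum}, an irreducible component $Y$ of $\cA(\xi,p^\ell)$ has
dimension $\mdim(\xi)$ if and only if it belongs to $\overline{\cX_L}$ for
some minimal lattice $L$ with $\cX_L \subset \cM_\ell$.
Each such $L$ occurs by Corollary \ref{transfer}.
So the last assertion of the theorem follows from Lemma \ref{types}.
Observe also that the cyclic lattices in $\overline{\cX_L}$ are exactly
those in $\cX_L$, since the sets $\cX_L$ are open and pairwise disjoint.

First, assume that $\xi$ is not supersingular.
If $Y$ belongs to $\overline{\cX_L}$, then Theorems \ref{oort} and
\ref{chaioort} give
\[
Y = \{ y \in \cA(\xi,p^\ell) \mid
\Lambda_y \text{ is isometric to a lattice in } \overline{\cX_L} \}.
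\]
Hence $Y$ is determined by the isometry class of $L$.
Conversely, $L$ is isometric to the hull of $\Lambda_y$ for any $y \in Y$
with $a$-number at most $1$.
Together with Lemma \ref{types} this proves (1).

Second, let $\xi$ be supersingular.
Then the central leaves are points, and the minimal lattices are those with
$FL=VL$. They correspond to the superspecial abelian varieties.
For such an $L$ set $M = FL$.
The condition $FL \subset L^\vee$ is equivalent to $V^{-1}M \subset M^\vee$.
This says that $M$ is integral and that the kernel of the corresponding
polarization contains the Frobenius kernel.
We have $[M^\vee:M] = [L^\vee:L]+2g$ and $2\iota = g(g-1)$.
So the lattices in $\cX_L$ have level $\ell$ if and only if
\[
[M^\vee:M] = 2\ell - g(g-3).
\]
Now let $x = (B,\mu)$ be as in (2), and set $L = F^{-1}\Lambda_x$.
Then $u_x(\overline{\cX_L})$ is a closed irreducible subset of
$\cA(\xi,p^\ell)$ of dimension $\iota = \mdim(\xi)$, and hence a component.
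By Theorem \ref{oort} all components of this dimension arise in this way.
Finally, if $y$ is a point of $u_x(\overline{\cX_L})$ with $a$-number $1$,
and if $L'$ is the hull of $\Lambda_y$, then $x = u_y(FL')$.
Thus the component determines $(B,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prank}]
By \cite{NO} each $\cV(f,p^\ell)$ has pure dimension $g(g-1)/2+f$.
In particular, its generic points have $p$-rank exactly $f$.
So its irreducible components are the closures of the components of
dimension $g(g-1)/2+f$ of the strata $\cA(\xi,p^\ell)$ with $\xi$ of
$p$-rank $f$.
For such a polygon we have $\mdim(\xi) \leq g(g-1)/2+f$, with equality if
and only if all $m_i$ are at most $1$.
Now apply Proposition \ref{twobounds}.
\end{proof}


\section{The supersingular case}\label{supercase}

Let $\xi$ be supersingular, and set $\tau = p^{-1}F^2$.
A lattice is minimal if and only if it is $\tau$-stable.
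Fix a minimal lattice $L$, and let $b$ be the smallest positive integer with
$\form{L}{F^bL} \subset W$.
The ideals generated by $\form{L}{F^iL}$ decrease with $i$, and
$F^2L = pL$.
So for $1 \leq i < b$ this ideal is $p^{-\nu_i}W$, where
\[
\nu_i = \lceil (b-i)/2 \rceil.
\]
For $v \in L$ and $1 \leq i < b$ define
\[
f_i(v) = p^{\nu_i}\form{v}{F^iv} \in W.
\]
By \eqref{cyclicintegral} a lattice $Dv \subset L$ is integral if and only
if $p^{\nu_i}$ divides $f_i(v)$ for all $i$.

\begin{Lem}\label{independent}
Assume that $Dv \in \cX_L$ and that $p$ divides $f_i(v)$ for $1 \leq i<b$.
Then the linear forms
\[
\varphi_i: L/pL \longrightarrow k, \qquad
\varphi_i(y) = p^{\nu_i}\form{y}{F^iv} \bmod p
\]
with $1 \leq i < b$ are linearly independent.
\end{Lem}

\begin{proof}
We can assume $b \geq 2$. Since $V^{b-1}L = F^{b-1}L$, we have
\[
K := \{ x \in L \mid \form{L}{F^{b-1}x} \subset W \}
= \{ x \in L \mid \form{x}{F^{b-1}L} \subset W \}.
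\]
This is a $\tau$-stable lattice with $FL \subset K \neq L$.
Set $q = \lfloor b/2 \rfloor$.
Each index $i$ has the form $b-1-2j$ or $b-2-2j$ with $0 \leq j<q$, and
\[
p^{\nu_i}F^i =
\begin{cases}
pF^{b-1}\tau^{-j} & \text{if $i=b-1-2j$},\\
pF^{b-2}\tau^{-j} & \text{if $i=b-2-2j$}.
\end{cases}
\]

We claim that the vectors $\tau^{-j}v$ with $0 \leq j<q$ are linearly
independent in $L/K$.
Otherwise they span, together with $K$, a $\tau$-stable lattice between
$Dv$ and $L$. It equals $L$, because $L$ is the hull of $Dv$.
Our assumption gives $\form{v}{F^{b-1}\tau^{-j}v} \in W$ for $0 \leq j<q$.
Hence $\form{v}{F^{b-1}L} \subset W$, that is $v \in K$.
This is impossible, again because $L$ is the hull of $Dv$.

A linear relation between the $\varphi_i$ yields $W$-linear combinations
$x$ and $x'$ of these $q$ vectors such that
\[
\form{y}{F^{b-1}x + F^{b-2}x'} \in W \quad\text{for all } y \in L.
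\]
Up to powers of $\sigma$, the coefficients of $x$ and $x'$ lift the
coefficients of the relation.
Taking $y \in VL$ we get $x' \in K$.
By the claim, the coefficients of $x'$ are divisible by $p$.
Then $F^{b-2}x' \in F^bL$, and we get $x \in K$.
So the coefficients of $x$ are divisible by $p$ as well, and the relation
is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclicsuper}]
By Theorems \ref{viehmann} and \ref{oort} it is enough to show that each
irreducible component of $\cX_L \cap \cM$ has dimension
$\iota - \lfloor b^2/4 \rfloor$.
For $m \geq 1$ let $T_m$ be the set of $v \in L/p^mL$ such that
$Dv \in \cX_L$ and
\[
f_i(v) \equiv 0 \bmod p^{\min(m,\nu_i)} \quad\text{for } 1 \leq i<b.
\]
This set is defined by $\sum_i \min(m,\nu_i)$ equations in an open subset
of an affine space of dimension $2gm$.
We claim that each of its components has codimension
$\sum_i \min(m,\nu_i)$.

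The Frobenius of $k$ has differential zero, so the differential of
$f_i \bmod p$ at $v \in T_1$ is $\varphi_i$.
Thus Lemma \ref{independent} proves the claim for $m=1$.
For $m \geq 1$ and $y \in L$ we have
\[
f_i(v+p^my) \equiv f_i(v) +
p^m\bigl( p^{\nu_i}\form{y}{F^iv} + p^{\nu_i}\form{v}{F^iy} \bigr)
\bmod p^{m+1}.
\]
For $v \in T_m$ the expressions in brackets with $\nu_i > m$ define a
homomorphism from the additive group $L/pL$ to a vector group.
Its differential is surjective by Lemma \ref{independent}, so it is
surjective.
Hence all fibres of $T_{m+1} \to T_m$ have dimension
$2g - |\{ i \mid \nu_i>m \}|$.
This bounds $\dim T_{m+1}$ from above, and the number of equations bounds
the dimension of each component from below. The claim follows by induction.

For large $m$ the set $T_m$ therefore has pure codimension
$\sum_i \nu_i = \lfloor b^2/4 \rfloor$.
The lattices $Dv$ have constant colength $\iota$ in $L$, so $v \mapsto Dv$
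is a morphism from the perfection of $T_m$ onto $\cX_L \cap \cM$.
Its fibre over $\Lambda$ is the set of generators in $\Lambda/p^mL$, which
has dimension $2gm-\iota$.
This gives the stated dimension.
\end{proof}


\section{Remarks and examples}\label{examples}

Figure \ref{fig1} lists the polygons of $p$-rank $0$ for $g=5$.
The fourth column contains the dimensions of the irreducible components of
$\cA(\xi,d)$ as $d$ varies.
The last column gives the smallest $\ell$ such that the largest of these
dimensions occurs for $d=p^\ell$.

\begin{figure}[ht]
\begin{tabular}{l|c|c|l|c}
$\xi$ & $c(\xi)$ & $\iota(\xi)$ & dimensions & $\ell(\xi)$\\
\hline
\hline
$(1,4)+(4,1)$          & 9 & 1  & 10             & 0\\
$(1,3)+(3,1)+(1,1)$    & 7 & 3  & 9, 10          & 2\\
$(1,2)+(2,1)+2\,(1,1)$ & 4 & 6  & 8, 9, 10       & 4\\
$(2,3)+(3,2)$          & 3 & 6  & 7, 8, 9        & 4\\
$5\,(1,1)$             & 0 & 10 & 6, 7, 8, 9, 10 & 8
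\end{tabular}
\caption{The Newton strata of $p$-rank $0$ for $g=5$}\label{fig1}
\end{figure}

The supersingular components of dimension $7$ contain no point with
$a$-number $1$, by Proposition \ref{cyclicsuper}.
For each $g \geq 5$ the same holds in dimension $g(g-1)/2-3$.
So the bound $2$ for the $a$-number in Theorem \ref{main} cannot be
lowered.

\vspace{0.3cm}
{\bf Remark 1}:
For $f=g$, Corollary \ref{prank} says that the irreducible components of
$\cA_{g,p^\ell}$ correspond to the partitions of $\ell$ with at most $g$
parts, in agreement with \cite{dJ}.
The components of the non-ordinary locus $\cV(g-1,p^\ell)$ with $g \geq 2$
correspond to the partitions of the numbers $0,1,\ldots,\ell$ with at most
$g-1$ parts.
For $g=3$ the set $\cV(0,p^\ell)$ has exactly one component which is not
supersingular, and it has supersingular components if and only if
$\ell \geq 2$.

\vspace{0.3cm}
{\bf Remark 2}:
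If $\xi$ has positive $p$-rank, then the factor $\cM(N')$ in \eqref{split}
contains lattices of every level.
In this case all dimensions from $\sdim(\xi)$ to $\mdim(\xi)$ occur in the
single stratum $\cA(\xi,p^\ell)$, for each $\ell \geq g^3$.

\vspace{0.3cm}
{\bf Remark 3}:
We have $\dim \cA(\xi,p^\ell) = \mdim(\xi)$ if and only if
$\ell \geq \ell(\xi)$.
Our arguments do not give a formula for this dimension in the range
$0 < \ell < \ell(\xi)$.

\begin{thebibliography}{99}

\bibitem{CO}
C.-L. Chai, F. Oort,
{\it Monodromy and irreducibility of leaves}.
Ann. of Math. (2) 173 (2011), 1359--1396.

\bibitem{EL}
G. Ellingsrud, M. Lehn,
{\it Irreducibility of the punctual quotient scheme of a surface}.
Ark. Mat. 37 (1999), 245--254.

\bibitem{dJ}
A. J. de Jong,
{\it The moduli spaces of polarized abelian varieties}.
Math. Ann. 295 (1993), 485--503.

\bibitem{dJO}
A. J. de Jong, F. Oort,
{\it Purity of the stratification by Newton polygons}.
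J. Amer. Math. Soc. 13 (2000), 209--241.

\bibitem{KO}
T. Katsura, F. Oort,
{\it Supersingular abelian varieties of dimension two or three and class
numbers}.
In: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987),
253--281.

\bibitem{LO}
K.-Z. Li, F. Oort,
{\it Moduli of supersingular abelian varieties}.
Lecture Notes in Math. 1680, Springer, 1998.

\bibitem{NO}
P. Norman, F. Oort,
{\it Moduli of abelian varieties}.
Ann. of Math. (2) 112 (1980), 413--439.

\bibitem{O1}
F. Oort,
{\it Newton polygon strata in the moduli space of abelian varieties}.
In: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001,
417--440.

\bibitem{O2}
F. Oort,
{\it Foliations in moduli spaces of abelian varieties}.
J. Amer. Math. Soc. 17 (2004), 267--296.

\bibitem{O3}
F. Oort,
{\it Foliations in moduli spaces of abelian varieties and dimension of
leaves}.
In: Algebra, arithmetic, and geometry: in honor of Yu. I. Manin, Vol. II,
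Progr. Math. 270, Birkh\"auser, 2009, 465--501.

\bibitem{RZ}
M. Rapoport, Th. Zink,
{\it Period spaces for $p$-divisible groups}.
Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem{V}
E. Viehmann,
{\it Moduli spaces of $p$-divisible groups}.
J. Algebraic Geom. 17 (2008), 341--374.

\bibitem{Z}
X. Zhu,
{\it Affine Grassmannians and the geometric Satake in mixed characteristic}.
Ann. of Math. (2) 185 (2017), 403--492.

\end{thebibliography}

\end{document}
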